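\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,tikz,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Aa}{\mathbb A}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Connectivity of two-valued sets]{Two-valued sets of the Gaussian free field:\\ a short proof of the connectivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit a theorem of Aru and Sep\'ulveda on the two-valued sets $\Aa_{-a,b}$ of the planar Gaussian free field: their loops have a connected intersection graph when $2\lambda\le a+b<4\lambda$, and are pairwise disjoint when $a+b\ge4\lambda$. We give a short proof of the whole theorem, including its statements on shared sides and on labels.

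We discover the loops layer by layer, starting from a single one. The boundary value left by the latest layer alternates between $-a+2\lambda$ and $b-2\lambda$. As a bounded martingale cannot oscillate forever, every loop is reached. The same exploration also leads to the disjointness statements, so that no property of CLE$_4$ has to be assumed.
\end{abstract}

\maketitle

\section{Introduction}

The two-valued sets (TVS) $\Aa_{-a,b}$ of the planar Gaussian free field (GFF) were constructed by Aru, Sep\'ulveda and Werner \cite{ASW}. They play for the GFF the role that the exit time of $[-a,b]$ plays for Brownian motion. By a result of Miller and Sheffield (see \cite{ASW}), $\Aa_{-2\lambda,2\lambda}$ is a CLE$_4$ carpet, where $2\lambda$ is the height gap of the field. More recently, TVS have been used in work on the XOR-Ising model \cite{AlS} and on the conformally invariant metric of CLE$_4$ \cite{KKMT}.

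In the language of Schramm and Sheffield \cite{SS}, $\Aa_{-a,b}$ is a local set. Conditionally on it and on a label $-a$ or $b$ for each complementary component, the field is a GFF in each component, with the label as its boundary value. Such a set exists precisely when $a+b\ge 2\lambda$, and it is then unique \cite{ASW}. The boundaries of the components are called loops.

Aru and Sep\'ulveda \cite{AS} determined how these loops touch one another, and the purpose of this note is to give a simpler proof of their theorem. A related question for the bubbles of SLE$_\kappa$, $\kappa\in(4,8)$, was studied by Gwynne and Pfeffer \cite{GP}.

\subsection{An overview of the result and of the proof}
Informally, there are three phases (see Theorem \ref{main} for the exact statement):
\begin{itemize}
\item For $a+b=2\lambda$, any two loops are linked by a finite chain of loops sharing sides.
\item For $2\lambda<a+b<4\lambda$, no sides are shared, but any two loops are linked by a finite chain of touching loops.
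\item For $a+b\ge4\lambda$, no two loops touch.
\end{itemize}

In \cite{AS}, the middle phase takes two arguments. Each loop is first linked to the boundary, using the construction of \cite{ASW}. Two boundary arcs are then linked to each other by a second exploration. Its length is dominated by a geometric variable, by means of extremal distances and SLE hitting probabilities, and it is completed using TVS with non-constant boundary data. The last phase is deduced from the coupling with CLE$_4$ and the work of Sheffield and Werner \cite{SW}.

Our argument rests on one observation. Seen from the outside, a loop labelled $-a$ has boundary value $\alpha=-a+2\lambda$, and a loop labelled $b$ has boundary value $\beta=b-2\lambda$. Start from one loop labelled $-a$, attach to it a layer of loops labelled $b$, then a layer of loops labelled $-a$, and so on. As long as a point $z$ is not inside one of these loops, the conditional mean of the field at $z$ takes the successive values
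\[
\alpha\omega_0,\quad \beta\omega_1,\quad \alpha\omega_2,\quad \beta\omega_3,\quad\dots,
\]
where $0<\omega_0\le\omega_1\le\dots\le 1$ are harmonic measures. This is a bounded martingale. If $\alpha\ne\beta$, such a sequence cannot converge, so $z$ is reached after finitely many layers. This constructs the TVS and proves its connectivity at the same time, without any estimate. When $\beta=0$, the layers labelled $b$ stay away from the boundary, and this fact replaces the theory of CLE$_4$ in the last phase.

Besides the basic formalism of local sets, we use two results: standard facts on a single level line (Proposition \ref{line}), and the existence and uniqueness of TVS (Proposition \ref{tvs}). No statement of \cite{AS} is assumed, but several ideas are borrowed. From \cite{AS} come the use of uniqueness to pick a convenient construction, the alternation of two kinds of level lines (Claim 4.4 there), the use of disjointness of SLE excursions when $a+b=2\lambda$, and the remark that loops labelled $-a$ persist as $b$ grows (Lemma 3.8 there). The iteration in Lemma \ref{tree} is the one of \cite[Section 6]{ASW}. Iterating very asymmetric TVS to approach CLE$_4$ goes back to \cite{WW} and \cite[Section 6]{AS}. What we add is the exploration by layers from a single loop, its termination by martingale convergence, and the derivation of disjointness from it.

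Section \ref{prelim} recalls local sets and level lines. Section \ref{tools} introduces TVS and constructs one layer of loops. The theorem is stated and proved in Section \ref{conn}.

\section{Preliminaries on local sets and level lines}\label{prelim}

Let $U$ be a bounded simply connected domain. A GFF in $U$ is a field $\Phi=\Gamma+u$, where $u$ is a bounded harmonic function and $\Gamma$ is a zero boundary GFF. We normalise the covariance of $\Gamma$ so that $G_U(x,y)\sim(2\pi)^{-1}\log(1/|x-y|)$, and then $\lambda=\sqrt{\pi/8}$. Arcs are never reduced to a point.

\subsection{Local sets and explorations}
We only need the following special case of the bounded-type thin local sets (BTLS) of \cite{ASW}.

\begin{defn}
A BTLS of $\Phi$ is a random compact connected set $A$, with $\partial U\subseteq A\subseteq\overline U$ and $A\cap U$ of zero area, together with a harmonic function $h_A$ on $U\setminus A$ bounded by a deterministic constant, such that given $(A,h_A)$ the distribution $\Phi-h_A$ on $U$ is a zero boundary GFF in $U\setminus A$.
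\end{defn}

The components of $U\setminus A$ are the \emph{faces} of $A$, and their boundaries are its \emph{loops}. Connectedness of $A$ amounts to all faces being simply connected. If $h_A$ is constant in a face, this constant is the \emph{label} of the face and of its loop.

Given $(A,h_A)$, the restrictions of $\Phi$ to the faces are independent GFFs. Thus, if in some faces we add to $A$ a BTLS determined by the restricted field, with a uniform bound on the harmonic functions, we get a BTLS again (see \cite{SS,ASW}). An \emph{exploration} is a sequence of BTLS $A_0\subseteq A_1\subseteq\cdots$ obtained by repeating this operation, with the functions $h_n=h_{A_n}$ uniformly bounded. At each step some faces may be declared \emph{finished}, and these are left untouched afterwards. The exploration \emph{terminates} if, almost surely, almost every point eventually lies in a finished face.

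\begin{lemma}\label{limit}
In any exploration, $h_n(z)$ converges a.s.\ for almost every $z$. If the exploration terminates, then the finished faces, with their harmonic functions, are the faces of a BTLS.
\end{lemma}

\begin{proof}
Let $\F_n=\sigma(A_k,h_k:k\le n)$. For each test function $f$ we have $\int h_nf=\E[(\Phi,f)\mid\F_n]$. Letting $f$ run through a countable dense family and using Fubini's theorem, we see that $h_n(z)$ is a bounded martingale for almost every $z$. This gives the first claim.

For the second, let $A$ be the complement in $\overline U$ of the finished faces, and let $h_A=\lim h_n$ on these faces. The set $A$ is compact and connected, and $A\cap U$ has zero area. Almost everywhere, $h_n=h_A$ and $G_{U\setminus A_n}=G_{U\setminus A}$ for $n$ large enough. By martingale convergence and dominated convergence, we may let $n\to\infty$ in
\[
\E\big[e^{i(\Phi,f)}\mid\F_n\big]=\exp\Big(i\int h_nf-\frac12\iint f(x)G_{U\setminus A_n}(x,y)f(y)\,dx\,dy\Big).
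\]
The limit shows that, given $(A,h_A)$, the field $\Phi-h_A$ is a zero boundary GFF in $U\setminus A$.
\end{proof}

\subsection{Level lines in domains with two boundary arcs}
A \emph{cell of type $(c,d)$} is a Jordan domain $U$ whose boundary is split into two closed arcs with common endpoints, and which carries a GFF with boundary value $c$ on the first arc and $d$ on the second. The first arc $I=I_U$ is the \emph{front}, the second arc $J=J_U$ is the \emph{back}, and their endpoints are the \emph{corners}. We also allow the back to be empty, in which case the front is all of $\partial U$ and $d$ plays no role.

\begin{prop}[Level lines, \cite{SS,WW,PW}]\label{line}
Let $U$ be a cell of type $(c,d)$ with non-empty back. Suppose that $|s-t|=2\lambda$ and that
\begin{equation}\label{adm}
(t-c)(t-s)>0,\qquad (d-s)(t-s)>0 .
\end{equation}
Then the field determines a simple curve $\eta\subseteq\overline U$ from one corner to the other, called the $(s,t)$-line, such that $\eta\cup\partial U$ is a BTLS. Its harmonic function has boundary value $s$ on the side of $\eta$ facing $I$, value $t$ on the side facing $J$, and the original values on $\partial U$. Moreover:
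\begin{enumerate}
\item A given boundary point other than a corner is a.s.\ not on $\eta$. In particular, a.s.\ $\eta$ contains no arc of $\partial U$.
\item If $c=s$, then a.s.\ $\eta\cap I$ consists of the two corners. If $c$ is strictly between $s$ and $t$, then a.s.\ $\eta\cap I$ has no isolated points. The same holds for $\eta\cap J$, when $d=t$ and when $d$ is strictly between $s$ and $t$ respectively.
\end{enumerate}
\end{prop}

To match this with the references, change the sign of the field if needed so that $s<t$, and map $(U,I,J)$ to $(\mathbb H,\R_-,\R_+)$. Then $\eta$ is the level line of $\Phi-(s+t)/2$. It is an SLE$_4(\rho_I;\rho_J)$ with $\rho_I=(s-c)/\lambda$ and $\rho_J=(d-t)/\lambda$, and \eqref{adm} says that both weights exceed $-2$. For the coupling and the regularity of the curve, see \cite[Theorems 1.1.1--1.1.3]{WW}, \cite[Theorems 1.2 and 1.3]{PW} and \cite[Section 3]{ASW}. For the non-hitting statements, see \cite[Section 2.5]{WW} or \cite[Section 2.6]{PW}. The rest of (2) is the usual behaviour on a side with weight $\rho\in(-2,0)$. The curve hits that side, at times that are locally the zeros of a Bessel process of dimension $2+\rho/2<2$ up to an equivalent change of measure (see \cite[Section 2.2]{MS}). By scale invariance these times accumulate at $0$ and at $\infty$.

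Since $\eta$ is simple, all the faces it creates are again cells (Figure \ref{fig}). Each component of $I\setminus\eta$ gives a \emph{near cell}, of type $(s,c)$. Its back is the closure of that component, and its front is the excursion of $\eta$ away from $I$ with the same endpoints. In the same way, each component of $J\setminus\eta$ gives a \emph{far cell}, of type $(t,d)$. The fronts of the near cells cover $\eta\setminus I$, and those of the far cells cover $\eta\setminus J$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,0) ellipse (4 and 1.2);
\draw[very thick] (-4,0) to[out=0,in=190] (-2,1.039) to[out=10,in=182] (0.4,-1.194)
  to[out=2,in=167] (2.4,0.96) to[out=-13,in=180] (4,0);
\fill (-4,0) circle (2pt);
\fill (4,0) circle (2pt);
\node at (0,1.45) {front $I$, value $c$};
\node at (0,-1.5) {back $J$, value $d$};
\node at (0.25,0.45) {\small near, $(s,c)$};
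\node at (-2,-0.35) {\small far, $(t,d)$};
\node at (2.5,-0.35) {\small far, $(t,d)$};
\node at (0.3,-0.9) {$\eta$};
\end{tikzpicture}
\caption{Sketch of an $(s,t)$-line in a cell, with the types of the new cells.}\label{fig}
\end{figure}

\section{Two-valued sets and layers of loops}\label{tools}

\subsection{Definition and first properties of TVS}

\begin{prop}[Proposition 2 and Section 6 of \cite{ASW}]\label{tvs}
Let $a,b>0$ with $a+b\ge2\lambda$. A zero boundary GFF $\Gamma$ has a BTLS $\Aa_{-a,b}$ all of whose faces are labelled $-a$ or $b$. It is determined by $\Gamma$, and any BTLS of $\Gamma$ with this property is a.s.\ equal to it.
\end{prop}

By adding a constant, we can speak of the TVS with labels $-a$ and $b$ of a GFF with any constant boundary value in $(-a,b)$. Uniqueness shows that TVS are conformally invariant and that $\Aa_{-a,b}(\Gamma)=\Aa_{-b,a}(-\Gamma)$. It also gives the following \emph{completion rule}. If all faces of a BTLS of $\Gamma$ have labels in $[-a,b]$, then $\Aa_{-a,b}$ is obtained by keeping the faces labelled $-a$ or $b$, and adding the TVS with labels $-a$ and $b$ in every other face. Finally, a fixed point $z$ is a.s.\ in a face, and its label has mean zero, so that
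\begin{equation}\label{ruin}
\Pp(\text{the face of $z$ is labelled }b)=\frac{a}{a+b}.
\end{equation}
Indeed, this is clear for almost every $z$, and extends to every $z$ by conformal invariance.

From now on $\Gamma$ is a zero boundary GFF in the unit disk $\D$. The next lemma allows us to look only at the loops near one boundary point.

\begin{lemma}\label{zoom}
Let $U_0$ be a random open set that a.s.\ contains all points of $\D$ close enough to $-1$. Consider a measurable, M\"obius invariant property of the labelled set $\Aa_{-a,b}$ together with two of its faces, possibly equal. If it holds a.s.\ for all pairs of faces meeting $U_0$, then it holds a.s.\ for all pairs of faces.
\end{lemma}

\begin{proof}
Let $p(z,w)$ be the probability that the property fails for the faces of $z$ and $w$. Choose M\"obius maps $\varphi_k$ of $\D$ converging pointwise to $-1$. Then
\[
p(z,w)=p(\varphi_k(z),\varphi_k(w))\le\Pp\big(\{\varphi_k(z),\varphi_k(w)\}\not\subseteq U_0\big)\longrightarrow0 .
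\]
We conclude because every face contains a rational point.
\end{proof}

\subsection{Alternating boundary values}
Here is the observation from the introduction.

\begin{lemma}\label{alt}
Let $d\in\R$, and let $(c_n)$ alternate between two distinct numbers. Consider an exploration in which every unfinished face of $A_n$ is a cell of type $(c_n,d)$. Suppose that the back of each cell of step $n+1$ is contained in the back of the cell of step $n$ in which it lies. Then the exploration terminates.
\end{lemma}

\begin{proof}
Suppose that for every $n$ the point $z$ lies in an unfinished cell $V_n$. Let $\omega_n>0$ be the harmonic measure of its front seen from $z$. A Brownian motion that leaves $V_{n+1}$ through its back also leaves $V_n$ through its back, so $\omega_n$ increases to a positive limit. Hence
\[
h_n(z)=d+(c_n-d)\,\omega_n
\]
has different limits along even and odd $n$. By Lemma \ref{limit}, this has probability zero for almost every $z$.
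\end{proof}

\subsection{Construction of a layer}
We first fill a cell with loops whose two labels differ by $2\lambda$.

\begin{lemma}\label{tree}
Let $|s-t|=2\lambda$, let $d$ be strictly between $s$ and $t$, and let $U$ be a cell of type $(s,d)$ with non-empty back. There is a BTLS in $U$ whose faces are Jordan domains labelled $s$ or $t$, such that a.s.:
\begin{enumerate}
\item Every loop meets $J_U$. One loop, labelled $s$, contains $I_U$, and no other loop meets $I_U$.
\item Every point of $U$ that lies on a loop lies on loops of both labels.
\item The intersection graph of the loops is a tree. Two loops that intersect have different labels and share an arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw the $(s,t)$-line $\eta_U$. It meets $I_U$ only at the corners, so there is a single near cell. This cell has label $s$ and loop $\ell_U=I_U\cup\eta_U$, and we declare it finished. The far cells, which we call the children of $U$, have type $(t,d)$. Repeat the operation in each of them with $s$ and $t$ exchanged, and so on. By Lemmas \ref{alt} and \ref{limit}, we obtain a BTLS with one loop $\ell_V=I_V\cup\eta_V$ for each cell $V$ of this family tree.

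The loop $\ell_V$ contains the corners of $V$, which lie in $J_U$. If $V\neq U$, then $I_V$ is shared with the loop of the parent of $V$. Each point of $\eta_V\setminus J_V$ is on the front of a child of $V$, and hence on the loop of that child. As the labels of a parent and a child differ, (2) follows.

The set $\eta_V\cap J_V$ has no isolated points. Therefore the closures of the children of $V$ are disjoint from each other and from $I_V$, and the closure of a child $W$ meets $\ell_V$ exactly in $I_W$. Since this holds for every cell, no strict descendant of $W$ has a loop meeting $I_W$, or therefore $\ell_V$. So only the loops of a parent and a child can intersect, and only $\ell_U$ meets $I_U$. This gives (1) and (3).
\end{proof}

We can now attach a layer of loops labelled $s$ to the front of a cell, leaving the value $t$ on the new fronts.

\begin{lemma}\label{layer}
Let $|s-t|=2\lambda$, let $c$ be strictly between $s$ and $t$, and let $(d-s)(t-s)>0$. Let $V$ be a cell of type $(c,d)$, with front $I$ and possibly empty back $J$. There is a BTLS in $V$ each of whose faces is either a finished Jordan domain labelled $s$ or a new cell of type $(t,d)$, such that a.s.:
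\begin{enumerate}
\item Every finished loop meets $I$, and contains no arc of $\partial V$.
\item The front of every new cell is covered by $I$ and the finished loops.
\item The back of every new cell $V'$ equals $\overline{V'}\cap J$. If $d=t$, no finished loop meets $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J\ne\emptyset$, draw the $(s,t)$-line $\eta$, keep the far cells as new cells, and fill each near cell $W$ using Lemma \ref{tree}. If $J=\emptyset$, split $\partial V$ into two arcs to get a cell of type $(c,c)$, draw the $(s,t)$-line $\eta$, and fill every cell $W$, near or far, using Lemma \ref{tree} (with $s$ and $t$ exchanged in the far cells). In both cases each filled cell satisfies $J_W\subseteq I$ and $I_W\subseteq\eta$. Inside $W$, the faces labelled $s$ are declared finished, and those labelled $t$ become new cells with empty back.

(1) Every loop in $W$ meets $J_W\subseteq I$. It is the union of two arcs of level lines drawn in subdomains of $V$, so by Proposition \ref{line}(1) it contains no arc of $\partial V$.

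(2) The set $\eta\setminus I$ is covered by the fronts of the near cells, and each of these lies on a loop labelled $s$. So $\eta$ is covered by $I$ and the finished loops, which settles the case of the far cells. By Lemma \ref{tree}(2), a point of a loop labelled $t$ in $W$ lies either on a finished loop or on $\partial W\subseteq I\cup\eta$.

(3) We may assume $J\neq\emptyset$. For a far cell the first claim holds because its front is an excursion away from $J$. For a near cell $W$ we have $\overline W\cap J\subseteq I_W$, and the loops labelled $t$ avoid $I_W$ by Lemma \ref{tree}(1). If $d=t$, then $\eta$ meets $J$ only at the corners of $V$. These are not isolated in $\eta\cap I$, so they are not in $I_W$, and $\overline W\cap J=\emptyset$.
\end{proof}

\section{Connectivity of the loops of two-valued sets}\label{conn}

Let $G_p$ and $G_s$ be the graphs whose vertices are the loops of $\Aa_{-a,b}$, with the following edge sets. A pair of distinct loops is in $E_p$ if they intersect, and in $E_s$ if their intersection contains an arc.

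\begin{thm}[Theorem 4.1 of \cite{AS}]\label{main}
Let $a,b>0$ with $a+b\ge2\lambda$. The following hold almost surely.
\begin{enumerate}
\item If $a+b=2\lambda$, then $G_s=G_p$, and this graph is connected.
\item If $2\lambda<a+b<4\lambda$, then $E_s=\emptyset$ and $G_p$ is connected.
\item If $a+b\ge4\lambda$, then $E_p=\emptyset$.
\item In every case, distinct loops with equal labels are disjoint. Hence $G_p$ and $G_s$ are bipartite.
\end{enumerate}
\end{thm}

As in \cite{AS}, we work in $\D$. The result transfers to other simply connected domains by conformal invariance, boundary points being understood as prime ends.

\subsection{Proof of Theorem \ref{main}}
Set $\alpha=-a+2\lambda$ and $\beta=b-2\lambda$.

The first two parts begin in the same way. By symmetry we may assume there that $a<2\lambda$, so that $-a<0<\alpha$. View $\D$ as a cell of type $(0,0)$ whose front is the left half-circle, and draw the $(-a,\alpha)$-line $\eta_0$. The near cells have type $(-a,0)$ and the far cells have type $(\alpha,0)$. Almost surely $-1\notin\eta_0$, and we let $U_0$ be the near cell whose back contains $-1$. It satisfies the assumption of Lemma \ref{zoom}.

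\subsubsection*{\textbf{Part (1): shared sides ($a+b=2\lambda$)}}
Here $\alpha=b$. Fill all near and far cells of $\eta_0$ using Lemma \ref{tree}. By uniqueness the result is $\Aa_{-a,b}$, whose faces are therefore Jordan domains. By Lemma \ref{tree}(3), the loops of two distinct faces in $U_0$ are joined by a path in $G_s$, and if they intersect, then they share an arc and have different labels. By Lemma \ref{zoom} the same holds for any two distinct loops. This proves (1), and also (4) when $a+b=2\lambda$.

\subsubsection*{\textbf{Part (2): touching loops ($2\lambda<a+b<4\lambda$)}}
The assumption says exactly that
\[
-a<\beta<\alpha<b .
\]
Consider the following exploration, in which all boundary values stay in $[-a,b]$.
\begin{itemize}
\item At step $0$, draw $\eta_0$, and then the $(-a,\alpha)$-line in each of its near cells. As in the first step of Lemma \ref{tree}, this creates one finished face labelled $-a$ in each near cell. Let $\ell_0$ be the loop of the one in $U_0$. All other faces are cells of type $(\alpha,0)$.
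\item At each odd step, apply Lemma \ref{layer} in every cell with $(s,t)=(b,\beta)$. This is allowed since $\beta<\alpha<b$ and $0<b$. It leaves finished faces labelled $b$ and cells of type $(\beta,0)$.
\item At each even step $n\geq2$, apply Lemma \ref{layer} in every cell with $(s,t)=(-a,\alpha)$. This is allowed since $-a<\beta<\alpha$ and $-a<0$. It leaves finished faces labelled $-a$ and cells of type $(\alpha,0)$.
\end{itemize}
The backs are nested and $\alpha\ne\beta$, so the exploration terminates by Lemma \ref{alt}. By Lemma \ref{limit} and uniqueness, the finished faces are exactly the faces of $\Aa_{-a,b}$.

Let $\mathcal C$ be the component of $\ell_0$ in $G_p$. After step $0$, the fronts of the cells in $U_0$ lie on $\ell_0$. Suppose that the front of a cell is covered by loops of $\mathcal C$. Then the loops finished in it at the next step belong to $\mathcal C$, by Lemma \ref{layer}(1), and the new fronts are again covered by loops of $\mathcal C$, by Lemma \ref{layer}(2). By induction, the loops of all faces in $U_0$ belong to $\mathcal C$. Lemma \ref{zoom} now shows that $G_p$ is connected.

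Two loops with different labels are finished at different steps. The later one is created in a cell $V$ that the earlier one does not meet. Their intersection thus lies in $\partial V$, and by Lemma \ref{layer}(1) it contains no arc. Together with Part (4), which does not use this fact, we get $E_s=\emptyset$.

\subsubsection*{\textbf{Part (3): disjoint loops ($a+b\ge4\lambda$)}}
We first read off one more consequence of the exploration above.

\begin{claim}\label{bdry}
If $a,b\ge2\lambda$, then a.s.\ no loop of $\Aa_{-a,b}$ meets $\partial\D$.
\end{claim}

\begin{proof}
Take $\delta\in(0,2\lambda)$ and run the exploration of Part (2) for $\Aa_{-2\lambda+\delta,2\lambda}$. Every cell $V$ left in $U_0$ after any step satisfies $\overline V\cap\partial\D=J_V$. After step $0$ this holds because $V$ is a far cell of $U_0$ whose closure avoids $I_{U_0}$, as in Lemma \ref{tree}. It then propagates by Lemma \ref{layer}(3). At odd steps we have $d=t=0$, so by Lemma \ref{layer}(3) again the loops labelled $2\lambda$ created in $U_0$ avoid $\partial\D$. By Lemma \ref{zoom}, so do all loops of $\Aa_{-2\lambda+\delta,2\lambda}$ labelled $2\lambda$.

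Now complete this set to $\Aa_{-2\lambda,2\lambda}$. By \eqref{ruin}, a point $z$ whose label was $-2\lambda+\delta$ receives the label $2\lambda$ with probability $\delta/(4\lambda)$. So the probability that the loop of $\Aa_{-2\lambda,2\lambda}$ around $z$ has label $2\lambda$ and meets $\partial\D$ is at most $\delta/(4\lambda)$, and hence is zero. The label $-2\lambda$ is symmetric, and taking all rational $z$ proves the claim for $a=b=2\lambda$. In general, the completion rule shows that every face of $\Aa_{-a,b}$ is contained in a face of $\Aa_{-2\lambda,2\lambda}$.
\end{proof}

Let now $a+b\ge4\lambda$, that is, $\alpha\le\beta$. Fix $\eps\in(0,2\lambda)$ and a finite set $S\subseteq[\alpha,\beta]$ containing $\alpha$ and $\beta$, whose consecutive points are less than $2\lambda$ apart. For $c\in(-a,b)$ put
\[
s(c)=\begin{cases}-a&\text{if }c<\alpha,\\ \alpha-\eps&\text{if }c=\alpha,\\ \max\{x\in S:x<c\}&\text{if }c>\alpha,\end{cases}
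\qquad\text{so that}\qquad -a\le s(c)<c<s(c)+2\lambda\le b .
\]
Start from $\D$, with label $0$. At each step, faces labelled $-a$ or $b$ are finished, and in each face with a label $c\in(-a,b)$ we add the TVS with labels $s(c)$ and $s(c)+2\lambda$. The label of a point takes finitely many values, and changes at every step until its face is finished. By Lemma \ref{limit} the exploration terminates, and by uniqueness it produces $\Aa_{-a,b}$. By Carath\'eodory's theorem, the conclusions of Part (1) hold in any Jordan domain. By induction, all the faces encountered are Jordan domains.

Fix $z,w\in\D$ and suppose that they end in different faces. Let $N$ be the first step after which they are in different faces. These two faces belong to the same TVS, with labels $s(c)$ and $s(c)+2\lambda$ for some $c$. If their labels agree, their closures are disjoint by Part (1), and so are the final loops around $z$ and $w$. If not, then by the definition of $s$ one of the two faces, say that of $z$, has a label in $[\alpha,\beta]\cup\{\alpha-\eps\}$. By \eqref{ruin}, a label $\alpha-\eps$ becomes $\alpha$ at the next step with conditional probability $1-\eps/(2\lambda)$.

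So, outside an event of probability at most $\eps/(2\lambda)$, we are left with the case where at step $N$ or $N+1$ the point $z$ is in a face $O\not\ni w$ with a label in $[\alpha,\beta]$. This label is at distance at least $2\lambda$ from both $-a$ and $b$. By the completion rule and Claim \ref{bdry}, the final loop around $z$ lies in the open set $O$, which the final loop around $w$ does not meet.

Thus the loops of $\Aa_{-a,b}$ around $z$ and $w$ are distinct and intersect with probability at most $\eps/(2\lambda)$. Letting $\eps\to0$ and taking all rational $z,w$ proves (3).

\subsubsection*{\textbf{Part (4): equal labels}}
By the completion rule, the loops of $\Aa_{-a,b}$ labelled $-a$ are loops of $\Aa_{-a,b+4\lambda}$, and those labelled $b$ are loops of $\Aa_{-a-4\lambda,b}$. By Part (3), each of these two families is pairwise disjoint. \qed

\end{document}
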